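# A short proof of the optimal delivery time for topology-aware shared caches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parrinello, Bazco-Nogueras and Elia proved that, in a shared-cache broadcast network with regular uncoded placement and optimized cache sizes, the optimal worst-case delivery time is a ratio $e_{t+1}/e_t$ of elementary symmetric polynomials in the numbers of users per cache. We prove the lower bound by one use of the chain rule and a short induction that removes one cache at a time. The same method gives their bound for arbitrary uncoded placements and their result on mismatched topologies. We also show that the optimal cache sizes for regular placement are unique, and that the regularity hypothesis cannot be dropped, even when the total memory is an integer.

## 1. The theorem and earlier work

### Model

A server holds a library of $N$ files, each of $F$ bits. All library bits are independent and uniform. There are $n$ caches. Cache $i$ serves $L_i\ge1$ users, each user has access to one cache, and $K=\sum_i L_i\le N$.

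In an *uncoded placement*, cache $i$ stores a set $Z_i$ of library bits, chosen before the demands are known. The *holder set* of a bit is the set of caches that store it. Let $a_A$ be the fraction of library bits with holder set $A\subseteq[n]$. The *total memory*, in units of the library size, is $\sum_A |A|a_A$. The placement is *$t$-regular* if every bit has exactly $t$ holders. The individual cache sizes are unrestricted, and different files may be placed differently.

Each user then requests a file. The server broadcasts a string of $TF$ bits, from which every user must recover its file, knowing its cache and the demands. The *delivery time* $T$ must suffice for every demand vector. The file size $F$ may be chosen freely.

Write $V-i$ for $V\setminus\{i\}$, and put
$$
L_A=\prod_{i\in A}L_i,\qquad e_k(V)=\sum_{A\subseteq V,\ |A|=k}L_A,\qquad e_k=e_k([n]).
$$

**Theorem A** ([1, Theorems 2 and 3]). *For $t\in\{0,\dots,n\}$, the minimum delivery time over all $t$-regular uncoded placements and all delivery schemes is $e_{t+1}/e_t$.*

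### Earlier work

For one user per cache, the scheme is due to Maddah-Ali and Niesen [2], and its optimality under uncoded placement was proved in [3, 4]. Parrinello, Ünsal and Elia [5] treated shared caches when the $L_i$ are unknown during placement. For known $L_i$, Parrinello and Elia [6] achieved $e_{t+1}/e_t$ and proved it optimal within a factor linear in $t$. The same memory allocation appears for unequal link rates in [7].

The exact converse is in [1]. It starts from one acyclic index-coding bound for each of the $n!$ orders of the caches and averages these bounds with chosen weights. It then evaluates the resulting coefficients by counting permutations (Appendix III of [1]). Its extension to nonregular placements minimizes the coefficients by inclusion–exclusion (Appendix IV).

Published results give a second route, although I have not seen the connection noted. When the order is read backwards, the acyclic bound is the expected cost of the unsearched boxes in Lidbetter's game with $t$ balls hidden in boxes of costs $L_i$ [8, 9]. The solution of that game uses an explicit random order, a symmetry of the resulting payoff matrix, an adjacent-transposition calculation, and a lemma on symmetric payoff matrices.

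### What is new

The main contribution is the lower-bound proof in Section 2. It uses no orders of the caches, no coefficient formula, and no result from index coding or game theory.

Two ingredients are borrowed. Inequality (1) below is a single step of the standard genie argument [3, 4, 5]. Induction over subsets of nodes, with equal weights, was used by Li, Maddah-Ali, Yu and Avestimehr [10], and by Krishnan, Natarajan and Lalitha [11], who cover equal $L_i$. The new step is to multiply (1) by $e_t(V-i)$. The induction then closes by the Pascal identity for elementary symmetric polynomials. Unrolling it would recover the weights of [1] and the random order of [8], but these never need to be defined or evaluated.

Section 2 alone proves Theorem A. Sections 3 and 4 prove the remaining theorems of [1]. Section 5 gives two results that are not in [1]: uniqueness of the optimal cache sizes, and a counterexample to optimality without regularity.

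## 2. Proof of Theorem A

### Lower bound

Let $D$ be a uniformly random vector of distinct demands, independent of the library. Let $X$ be the broadcast, and let $W_i$ be the tuple of files requested at cache $i$. For $V\subseteq[n]$, define
$$
G_V=\bigl(D,\ (Z_j,W_j)_{j\notin V}\bigr),\qquad
h(V)=\frac{H(X\mid G_V)}{F},\qquad
m(V)=\sum_{A\subseteq V}a_A .
$$
Thus $m(V)$ is the fraction of the library that no cache outside $V$ stores.

**Removing one cache.** For every uncoded placement and every $i\in V$,
$$
h(V)\ \ge\ L_i\,m(V-i)+h(V-i). \tag{1}
$$
Indeed, $(X,D,Z_i)$ determines $W_i$, so
$$
H(X\mid G_V)\ \ge\ H(X,W_i\mid G_V,Z_i)\ =\ H(W_i\mid G_V,Z_i)+H(X\mid G_{V-i}).
$$
Since the demands are distinct, the bits of $W_i$ not revealed by $(G_V,Z_i)$ are exactly those whose holder set lies in $V-i$. Given $(G_V,Z_i)$, these bits are independent and uniform. Each of the $L_i$ requests is uniform over the $N$ files, so there are $L_i\,m(V-i)F$ such bits on average. This proves (1).

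**Induction.** For a $t$-regular placement, we show by induction on $|V|$ that
$$
e_t(V)\,h(V)\ \ge\ e_{t+1}(V)\,m(V). \tag{2}
$$
If $|V|\le t$, the right side is zero. Otherwise, multiply (1) by $e_t(V-i)$ and apply (2) to $V-i$:
$$
e_t(V-i)\,h(V)\ \ge\ \bigl(L_i\,e_t(V-i)+e_{t+1}(V-i)\bigr)\,m(V-i)\ =\ e_{t+1}(V)\,m(V-i). \tag{3}
$$
Both $e_t(V)$ and $m(V)$ are sums over the $t$-subsets of $V$, and each such subset lies in exactly $|V|-t$ of the sets $V-i$. Summing (3) over $i\in V$ and dividing by $|V|-t$ therefore gives (2).

Take $V=[n]$. Since $m([n])=1$ and $h([n])\le T$, we obtain $T\ge e_{t+1}/e_t$.

### Upper bound

This is the scheme of [1, 6]. Split each file into $e_t$ equal packets. For every $t$-set $A$, give $L_A$ of these packets the holder set $A$. We call this the *product placement*.

Let $Q$ be a $(t+1)$-set. For each $i\in Q$, concatenate the packets with holder set $Q-i$ from the $L_i$ requests at cache $i$. The resulting string $Y_{Q,i}$ has $L_iL_{Q-i}=L_Q$ packets, regardless of $i$. Broadcast $\bigoplus_{i\in Q}Y_{Q,i}$.

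Cache $i$ stores every summand except $Y_{Q,i}$, so its users recover $Y_{Q,i}$. As $Q$ varies, they recover all their missing packets. The server sends $\sum_Q L_Q=e_{t+1}$ packets, so $T=e_{t+1}/e_t$. ∎

*Remark.* Suppose that decoding may fail with probability $\varepsilon$. By Fano's inequality, (1) loses at most $\eta=\varepsilon K+1/F$, so $h(V)+|V|\eta$ satisfies (1). Every lower bound in this paper then holds up to $n\eta$, and hence also in the vanishing-error model.

## 3. Arbitrary uncoded placements

Assume $L_1\ge\dots\ge L_n$ and fix $p\in\{0,\dots,n\}$. In this section $Q$ always ranges over $(p+1)$-sets. Define
$$
w(A,Q)=\frac{|Q\setminus A|}{|A\setminus Q|+1},\qquad
c_p(A)=\frac1{e_p}\sum_{Q\subseteq[n]}L_Q\,w(A,Q).
$$
Let $A_j=\{n-j+1,\dots,n\}$ for $j<p$, and let $A_j=\{1,\dots,j\}$ for $j\ge p$. Let $\varphi_p$ be the lower convex envelope of the points $(j,c_p(A_j))$, $0\le j\le n$.

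**Theorem B.** *For every real $t\in[0,n]$, every uncoded placement with total memory at most $t$ requires $T\ge\varphi_p(t)$.*

Taking $p$ to be the integer nearest to $t$ gives [1, Theorem 1].

*Proof.* The induction of Section 2 now gives
$$
e_p(V)\,h(V)\ \ge\ \sum_{A,Q\subseteq V}a_A\,L_Q\,w(A,Q). \tag{4}
$$
If $|V|\le p$, the sum is empty. Otherwise, multiply (1) by $e_p(V-i)$, apply (4) to $V-i$, and sum over $i\in V$:
$$
(|V|-p)\,e_p(V)h(V)\ \ge\ \sum_{i\in V}L_i\,e_p(V-i)\,m(V-i)+\sum_{i\in V}\ \sum_{A,Q\subseteq V-i}a_AL_Q\,w(A,Q).
$$
A pair $(A,Q)$ contributes to the first sum once for each $i\in Q\setminus A$, and to the second once for each $i\in V\setminus(A\cup Q)$. The coefficient of $a_AL_Q$ is therefore
$$
w(A,Q)\bigl(|A\setminus Q|+1+|V\setminus(A\cup Q)|\bigr)=w(A,Q)\,(|V|-p).
$$
This proves (4). Taking $V=[n]$ gives $T\ge\sum_A a_Ac_p(A)$.

Next we show that $A_j$ minimizes $c_p$ among $j$-sets. If $|A|=j$, then $|Q\setminus A|=|A\setminus Q|+1+p-j$, so
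$$
e_p\,c_p(A)=e_{p+1}+(p-j)\,s(A),\qquad\text{where } s(A)=\sum_Q\frac{L_Q}{|A\setminus Q|+1}. \tag{5}
$$
Compare $s(B\cup\{v\})$ with $s(B\cup\{u\})$ for distinct $u,v\notin B$. Sets $Q$ containing both or neither of $u,v$ contribute equally. Pair the remaining sets as $R\cup\{u\}$ and $R\cup\{v\}$, where $R$ is a $p$-set avoiding $u$ and $v$. Then
$$
s(B\cup\{v\})-s(B\cup\{u\})=(L_v-L_u)\sum_R L_R\left(\frac1{|B\setminus R|+1}-\frac1{|B\setminus R|+2}\right).
$$
This is nonnegative when $L_v\ge L_u$. Hence $s$ is smallest on the $j$ least loaded caches and largest on the $j$ most loaded ones. By (5), $c_p(A)\ge c_p(A_j)\ge\varphi_p(j)$.

Finally, $\varphi_p$ is convex and nonnegative, and $\varphi_p(n)=c_p([n])=0$. It is therefore nonincreasing. Jensen's inequality gives
$$
T\ \ge\ \sum_A a_A\,\varphi_p(|A|)\ \ge\ \varphi_p\Bigl(\sum_A|A|a_A\Bigr)\ \ge\ \varphi_p(t).\qquad∎
$$

For integer $t$, equation (5) gives $c_t(A_t)=e_{t+1}/e_t$. If the sequence $j\mapsto c_t(A_j)$ is convex, then $\varphi_t(t)=e_{t+1}/e_t$, and the product placement is optimal among all uncoded placements. This is [1, Theorem 5].

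## 4. Mismatched topology

As in [1, Section VII], suppose that the $t$-regular product placement is built for positive integers $\bar L_i$, while the actual numbers of users are $L_i$. Bars denote quantities formed from the $\bar L_i$.

**Theorem C** ([1, Theorem 4]). *The optimal delivery time for this placement is*
$$
\frac1{\bar e_t}\sum_{|Q|=t+1}\max_{i\in Q}L_i\bar L_{Q-i}
\ =\ \max_\sigma\ \frac1{\bar e_t}\sum_{k=1}^{n-t}L_{\sigma(k)}\ \bar e_t\bigl([n]\setminus\{\sigma(1),\dots,\sigma(k)\}\bigr),
$$
*where $\sigma$ ranges over the orders of $[n]$.*

*Proof.* The delivery scheme of Section 2, with shorter strings padded by zeros, achieves the left side.

For this placement, $m(V)=\bar e_t(V)/\bar e_t$. Applying (1) to remove $\sigma(1),\sigma(2),\dots$ in turn shows that the expression maximized on the right is a lower bound for every $\sigma$. When expanded, this expression is $\bar e_t^{-1}\sum_Q L_i\bar L_{Q-i}$, where $i$ is the first element of $Q$ in the order $\sigma$.

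Now $L_i\bar L_{Q-i}=\bar L_Q\cdot L_i/\bar L_i$. If $\sigma$ sorts the caches by nonincreasing $L_i/\bar L_i$, then the first element of every $Q$ attains the maximum on the left. The two bounds therefore meet. ∎

## 5. Uniqueness, and the need for regularity

**Proposition D.** *Let $1\le t\le n$. Every $t$-regular placement achieving $e_{t+1}/e_t$ has $a_A=L_A/e_t$ for all $t$-sets $A$. In particular, cache $i$ must store the fraction $L_i\,e_{t-1}([n]-i)/e_t$ of the library.*

*Proof.* The case $t=n$ is immediate, so let $t<n$. Equality holds in (2) for $V=[n]$. Equality in (2) for a set $V$ with $|V|>t$ forces equality in every instance of (3) for $V$, and hence in (2) for every $V-i$.

Descending to any $(t+1)$-set $Q$, we find $L_{Q-i}\,h(Q)=L_Q\,a_{Q-i}$ for all $i\in Q$. Thus $a_A/L_A$ is unchanged when one element of $A$ is exchanged, so it is constant over all $t$-sets. Since $\sum_A a_A=1$, the constant is $1/e_t$. ∎

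The convexity condition at the end of Section 3 raises the question whether $e_{t+1}/e_t$ is always optimal among uncoded placements at integer $t$. It is not.

**Proposition E.** *Take nine caches with $100$ users each and two caches with one user each. There is an uncoded placement with total memory exactly $9$ and delivery time strictly less than $e_{10}/e_9$.*

*Proof.* Put $M=100$. Number the large caches $1,\dots,9$ and call the small ones $u$ and $v$. The *type* of a packet is the set of caches that do **not** store it. Split every file into equal packets as follows, where $i,k,l$ denote distinct large caches.

| Type | Number of such types | Packets of each type |
|---|---|---|
| $\{i,k,l\}$ | $84$ | $1$ |
| $\{i,u\}$ or $\{i,v\}$ | $18$ | $4M$ |
| $\{u,v\}$ | $1$ | $4M^2$ |
| $\{u\}$ or $\{v\}$ | $2$ | $42$ |

Each file has $4M^2+72M+168$ packets. Of these, $84$ have eight holders, $84$ have ten, and the rest have nine. The total memory is therefore exactly $9$.

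In each file, divide the packets of type $\{k,u\}$ into eight blocks of size $M/2$, labelled by the pairs $\{k,l\}$ with $l\ne k$. Do the same for type $\{k,v\}$. Broadcast the following XORs.

1. For each of the $36$ pairs $\{k,l\}$, send the XOR of nine strings of $M$ packets. Each large cache $i\notin\{k,l\}$ has the string of its requested packets of type $\{i,k,l\}$. The string for $u$ consists of its two requested blocks labelled $\{k,l\}$, of types $\{k,u\}$ and $\{l,u\}$. The string for $v$ is formed in the same way.

2. Send the XOR of ten strings of $4M^2$ packets. Each large cache $i$ has the string of its requested packets of type $\{i,u\}$, and $v$ has the string of its requested packets of type $\{u,v\}$. Repeat with $u$ and $v$ exchanged.

3. Send the XOR of the $42$ packets of type $\{u\}$ requested at $u$ and the $42$ packets of type $\{v\}$ requested at $v$.

In each XOR, every participating cache stores all strings except its own. Together the XORs deliver every missing packet. Hence
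$$
T=\frac{(8M^2+36M)+42}{(4M^2+72M+144)+24},
$$
whereas
$$
\frac{e_{10}}{e_9}=\frac{2M^9+9M^8}{M^9+18M^8+36M^7}=\frac{8M^2+36M}{4M^2+72M+144}.
$$
Thus $T$ is a weighted average, with positive weights, of $e_{10}/e_9$ and $42/24=7/4$. At $M=100$ we have $e_{10}/e_9=20900/11836>7/4$, so $T<e_{10}/e_9$. ∎

The exact optimum over all uncoded placements is not determined here.

## References

Theorem, section and appendix numbers for [1] refer to its arXiv version.

[1] E. Parrinello, A. Bazco-Nogueras and P. Elia, Fundamental limits of topology-aware shared-cache networks, *IEEE Trans. Inf. Theory*, published online October 2023. arXiv:2302.10036.

[2] M. A. Maddah-Ali and U. Niesen, Fundamental limits of caching, *IEEE Trans. Inf. Theory* 60 (2014).

[3] K. Wan, D. Tuninetti and P. Piantanida, An index coding approach to caching with uncoded cache placement, *IEEE Trans. Inf. Theory* 66 (2020). arXiv:2001.04810.

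[4] Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, The exact rate-memory tradeoff for caching with uncoded prefetching, *IEEE Trans. Inf. Theory* 64 (2018).

[5] E. Parrinello, A. Ünsal and P. Elia, Fundamental limits of coded caching with multiple antennas, shared caches and uncoded prefetching, *IEEE Trans. Inf. Theory* 66 (2020).

[6] E. Parrinello and P. Elia, Coded caching with optimized shared-cache sizes, *IEEE Information Theory Workshop*, 2019.

[7] A. Tang, S. Roy and X. Wang, Coded caching for wireless backhaul networks with unequal link rates, *IEEE Trans. Commun.* 66 (2018).

[8] T. Lidbetter, Search games with multiple hidden objects, *SIAM J. Control Optim.* 51 (2013), 3056–3074.

[9] T. Lidbetter, Search and rescue in the face of uncertain threats. arXiv:1902.05432.

[10] S. Li, M. A. Maddah-Ali, Q. Yu and A. S. Avestimehr, A fundamental tradeoff between computation and communication in distributed computing, *IEEE Trans. Inf. Theory* 64 (2018).

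[11] P. Krishnan, L. Natarajan and V. Lalitha, An umbrella converse for data exchange: applied to caching, computing, and shuffling. arXiv:2010.10459.
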